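# Elementary seed and soliton solutions for Adler's lattice equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known soliton solutions of Adler's lattice equation live on an elliptic background, whose curve is a deformation of the parameter curve. We show that the equation also has a seed taking only two values. From it we derive $N$-soliton solutions which are rational in ordinary discrete exponentials and involve no deformed curve. Together with their confluent forms, these solitons account for every perturbation of the seed that is generated by finitely many exponentials. We also prove that the equation has no non-constant solution rational in the lattice variables. Elementary solitons of the differential-difference Krichever–Novikov equation follow as a corollary.

## 1. Introduction

Adler's equation [1], listed as Q4 in the classification [2], is the superposition formula for the Bäcklund transformations (BTs) of the Krichever–Novikov (KN) equation [3]. In the Jacobi form of [4] it reads

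$$
\mathcal Q_{\alpha,\beta}(u,\widetilde u,\widehat u,\widehat{\widetilde u}):=
p(u\widetilde u+\widehat u\widehat{\widetilde u})-q(u\widehat u+\widetilde u\widehat{\widetilde u})-r(u\widehat{\widetilde u}+\widetilde u\widehat u)+pqr(1+u\widetilde u\widehat u\widehat{\widetilde u})=0. \tag{1.1}
$$

Here $u=u(n,m)$, the tilde and hat are the unit shifts in $n$ and $m$, and

$$
p=s(\alpha),\qquad q=s(\beta),\qquad r=s(\alpha-\beta),\qquad s(\xi):=\sqrt k\,\mathrm{sn}(\xi;k). \tag{1.2}
$$

The equation is multidimensionally consistent, so it supplies its own BT. It is also related to the elliptic Toda lattice and to the Landau–Lifshitz equation [5].

The first explicit solutions are due to Atkinson, Hietarinta and Nijhoff [6]. They found a *germinating* seed, that is, one on which the BT acts non-trivially, and computed its one-soliton solution. Their seed is a Jacobi function of $n$ and $m$ with a new modulus $k_\theta$. Atkinson and Nijhoff [7] extended the construction to $N$ solitons, and the associated tau function was developed in [8, 9]. The deformation of the curve is still regarded as part of what it takes to find a germinating seed [10]. By contrast, the lower equations of the classification have solitons built from plane waves $\mu^n\nu^m$ [11], and they have rational solutions [12, 13]. Adler's equation is excluded from those constructions.

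In this paper we show that (1.1) has plane-wave solitons for all non-degenerate values of its parameters. They are

$$
u=\left(\frac{\sum_{|I|\ \mathrm{odd}}\Delta_I\prod_{i\in I}\rho_i}{\sum_{|I|\ \mathrm{even}}\Delta_I\prod_{i\in I}\rho_i}\right)^{\varepsilon},\qquad
\Delta_I=\prod_{\substack{i,j\in I\\ i<j}}s(\lambda_i-\lambda_j)^2,\qquad
\varepsilon=(-1)^{\lfloor (n+m)/2\rfloor}. \tag{1.3}
$$

The sums run over subsets $I\subseteq\{1,\dots,N\}$, and $\rho_i=c_i\,s(\lambda_i-\alpha)^ns(\lambda_i-\beta)^m$, with an extra factor $s(\lambda_i)$ when $n+m$ is even.

We then prove a converse. Suppose that $u$ is a solution and that $u^\varepsilon$ is, on each of the two sublattices, a rational function of $n$, $m$ and independent plane waves. Then, up to explicit changes of variables, $u$ is of the form (1.3) or a confluent version of it. The same method answers the question of rational solutions in the negative.

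Even and odd sums of the type in (1.3) are familiar from the Landau–Lifshitz equation [14, 15], and the use of discrete shifts of such sums goes back to [16]. To our knowledge the seed, the resulting solutions of (1.1) and the classification are new.

## 2. The Jacobi form and its symmetries

The function $s$ is odd, has periods $4K$ and $2iK'$, and satisfies

$$
s(\xi+2K)=-s(\xi),\qquad s(\xi+iK')=1/s(\xi). \tag{2.1}
$$

Its zeros and poles are simple, and together they form the lattice $\Omega=2K\mathbb Z+iK'\mathbb Z$. We assume throughout that the equation is non-degenerate:

$$
k\neq0,\pm1,\qquad \alpha,\ \beta,\ \gamma:=\alpha-\beta\notin\Omega. \tag{2.2}
$$

The field takes values in $\mathbb P^1$, and multi-affine equations are read in homogeneous coordinates.

Put $R=\mathrm{sn}'(\gamma;k)$, so that $R^2=1+r^4-(k+1/k)r^2$. By the addition theorem, cf. [6], the biquadratic

$$
h(x,y)=x^2+y^2-2Rxy-r^2(1+x^2y^2) \tag{2.3}
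$$

vanishes at $(x,y)=(s(\xi),s(\xi+\gamma))$.

This map embeds the torus $\mathbb C/(4K\mathbb Z+2iK'\mathbb Z)$ in $\mathbb P^1\times\mathbb P^1$. Indeed, its components are the quotient maps of the involutions $\xi\mapsto2K-\xi$ and $\xi\mapsto 2K-2\gamma-\xi$. These agree at no point, because $\gamma\notin\Omega$, so the map is injective and has no critical point. Its image has bidegree $(2,2)$ and is therefore the whole curve $h=0$. Thus $h$ is irreducible and defines a smooth curve $\mathcal C$ of genus one.

From $h(q,p)=0$ we get, for any signs $\epsilon_1,\epsilon_2$,

$$
(p+\epsilon_1q)^2-r^2(1+\epsilon_2pq)^2=2pq\,(R+\epsilon_1-\epsilon_2r^2). \tag{2.4}
$$

The right side vanishes for some choice of signs exactly when $k=\pm1$. Hence

$$
p\pm q\pm r\pm pqr\neq0\quad\text{for all choices of sign.} \tag{2.5}
$$

Now write the polynomial in (1.1) as $\sum_{j=0}^3A_je_j$, where

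$$
e_0=1+u\widetilde u\widehat u\widehat{\widetilde u},\quad
e_1=u\widetilde u+\widehat u\widehat{\widetilde u},\quad
e_2=u\widehat u+\widetilde u\widehat{\widetilde u},\quad
e_3=u\widehat{\widetilde u}+\widetilde u\widehat u .
$$

We have shown that the twelve quantities

$$
A_0,\ A_1,\ A_2,\ A_3,\qquad \tfrac12(A_0\pm A_1\pm A_2\pm A_3) \tag{2.6}
$$

are non-zero. Conversely, any polynomial $\sum A_je_j$ with this property is a multiple of a non-degenerate Jacobi form. To see this, rescale its coefficients to the shape $(pqr,p,-q,-r)$. Define $R$ by $h(q,p)=0$, and $k$ by the relation between $R$ and $r$. Then $k\ne\pm1$ by (2.4). Choose $\gamma$ corresponding to $(r,R)$. Since $(q,p)\in\mathcal C$, there is a $\beta$ with $(q,p)=(s(\beta),s(\beta+\gamma))$.

Equation (1.1) is invariant under the three involutions

$$
u\mapsto-u,\qquad u\mapsto1/u,\qquad u\mapsto-1/u. \tag{2.7}
$$

We shall also use the substitutions

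$$
u\mapsto iu,\qquad u\mapsto\psi(u)=\frac{u+i}{1+iu}. \tag{2.8}
$$

The first changes the signs of $A_1,A_2,A_3$. The second, after clearing denominators, sends $e_j$ to $4e_j-2(e_0+e_1+e_2+e_3)$. Up to a common factor it therefore replaces $A_j$ by $A_j-\frac12(A_0+A_1+A_2+A_3)$. In both cases the quantities (2.6) are permuted up to sign.

It follows that the octahedral group $\mathcal O$ generated by (2.8) takes non-degenerate Jacobi forms to non-degenerate Jacobi forms, in general with new parameters. This group permutes the involutions (2.7) transitively by conjugation. The map $\psi$ commutes with $u\mapsto 1/u$ and takes $\{0,\infty\}$ to $\{i,-i\}$.

## 3. Seed solution

The seed of [6] is singled out by its invariance under one BT. We ask instead for a function which solves (1.1) for all values of the parameters at once. It suffices that $e_0,\dots,e_3$ vanish on every quadrilateral. This is the case for

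$$
u=(-1)^{\lfloor(n+m)/2\rfloor},
$$

whose values on a quadrilateral are $(a,b,b,-a)$ with $a^2=b^2=1$. Using $\mathcal O$ we move the two values to $0$ and $\infty$:

$$
u^{(0)}=0,\ 0,\ \infty,\ \infty\qquad\text{for}\qquad n+m\equiv0,\ 1,\ 2,\ 3\pmod 4. \tag{3.1}
$$

To see that this seed germinates, consider the BT with parameter $\lambda$,

$$
\mathcal Q_{\alpha,\lambda}(u,\widetilde u,v,\widetilde v)=0,\qquad \mathcal Q_{\beta,\lambda}(u,\widehat u,v,\widehat v)=0. \tag{3.2}
$$

Let $l=s(\lambda)$, $\mu=s(\lambda-\alpha)$ and $\nu=s(\lambda-\beta)$ be finite and non-zero. For $u=u^{(0)}$ and $n+m\equiv0,1,2,3$, the first equation becomes respectively

$$
v\widetilde v=l\mu,\qquad l\widetilde v=\mu v,\qquad l\mu\,v\widetilde v=1,\qquad \mu\widetilde v=lv .
$$

The second is the same with $\widehat v,\nu$ in place of $\widetilde v,\mu$. On the four residue classes the general solution is therefore

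$$
v=\frac1{\chi},\quad l\chi,\quad \chi,\quad\frac1{l\chi},\qquad\text{where}\quad\chi=c\,\mu^n\nu^m,
$$

with an arbitrary constant $c$. Shifted by one lattice step, this is the case $N=1$ of (1.3).

The pattern suggests the change of variable

$$
u=U^{\varepsilon},\qquad \varepsilon=(-1)^{\lfloor(n+m)/2\rfloor}, \tag{3.3}
$$

under which the seed becomes $U=0$. Define

$$
\begin{aligned}
\mathcal E(x_1,x_2,x_3,x_4)&=x_4\,\mathcal Q_{\alpha,\beta}(x_1,x_2,x_3,1/x_4)\\
&=px_3-qx_2-rx_1+pqr\,x_4+pqr\,x_1x_2x_3+x_4(px_1x_2-qx_1x_3-rx_2x_3).
\end{aligned} \tag{3.4}
$$

Equation (1.1) is invariant under inversion of all four arguments and under reversal of their order. It is thus equivalent to

$$
\begin{aligned}
\mathcal E(U,\widetilde U,\widehat U,\widehat{\widetilde U})&=0\qquad(n+m\text{ even}),\\
\mathcal E(\widehat{\widetilde U},\widehat U,\widetilde U,U)&=0\qquad(n+m\text{ odd}).
\end{aligned} \tag{3.5}
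$$

## 4. $N$-soliton solution

With the seed in hand, one could iterate the BT by the general scheme of [7]. We give a direct proof instead, which needs only Liouville's theorem.

Let $\lambda_1,\dots,\lambda_N$ be generic. With $\Delta_I$ as in (1.3), define two polynomials in indeterminates $\rho_1,\dots,\rho_N$, and their ratio:

$$
F=\sum_{|I|\ \mathrm{even}}\Delta_I\prod_{i\in I}\rho_i,\qquad
G=\sum_{|I|\ \mathrm{odd}}\Delta_I\prod_{i\in I}\rho_i,\qquad w=G/F. \tag{4.1}
$$

Let $T_z$ be the substitution $\rho_i\mapsto s(\lambda_i-z)\rho_i$. We indicate it by subscripts, so that $F_z=T_zF$, $w_{ab}=T_aT_bw$, and so on. Write $z^*=z+iK'$. By (2.1),

$$
T_{z^*}=T_z^{-1},\qquad F_{z+2K}=F_z,\qquad G_{z+2K}=-G_z .
$$

Modulo $2K$ and $2iK'$, the only poles of $F_{z^*}$ and $G_{z^*}$ are at $z=\lambda_i$. They come from the sets $I=J\cup\{i\}$, for which $\Delta_I=\Delta_J\prod_{j\in J}s(\lambda_j-\lambda_i)^2$. At $z=\lambda_i$ the substitution $T_z^{-1}$ cancels one factor from each square. Hence, as $z\to\lambda_i$,

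$$
F_{z^*}=\frac{\rho_i\,G_{\lambda_i}}{s(\lambda_i-z)}+O(1),\qquad
G_{z^*}=\frac{\rho_i\,F_{\lambda_i}}{s(\lambda_i-z)}+O(1). \tag{4.2}
$$

Take $(a,b)=(\alpha,\beta)$ or $(a,b)=(\alpha^*,\beta^*)$. In both cases $s(a-b)=r$. Put

$$
x=s(z-a),\qquad y=s(z-b),\qquad F'=F_{ab},\qquad G'=G_{ab}.
$$

The pair $F',G'$ satisfies (4.2) with $\rho_i$ multiplied by the value of $xy$ at $z=\lambda_i$. Consider the four elliptic functions of $z$

$$
\begin{aligned}
M_1&=G'_zF_{z^*}-\frac{F'_{z^*}G_z}{xy},&\qquad M_2&=G'_zG_{z^*}-\frac{F'_{z^*}F_z}{xy},\\
M_3&=F'_zF_{z^*}-\frac{G'_{z^*}G_z}{xy},&\qquad M_4&=F'_zG_{z^*}-\frac{G'_{z^*}F_z}{xy}.
\end{aligned} \tag{4.3}
$$

Their poles at $z=\lambda_i$ cancel by (4.2). They also satisfy

$$
M_j(z^*)=-xy\,M_{5-j}(z), \tag{4.4}
$$

so they have no poles at $z=\lambda_i^*$ either. Under $z\mapsto z+2K$ the functions $M_1,M_4$ change sign, while $M_2,M_3$ are unchanged.

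Modulo $2K$ and $2iK'$, the only poles left are simple ones at $z=a$ and $z=b$. At $z=a$ we have $y=r$ and $(F'_{z^*},G'_{z^*})=(F_b,G_b)$. At $z=b$ we have $x=-r$ and $(F'_{z^*},G'_{z^*})=(F_a,G_a)$. Liouville's theorem now determines $M_1$ and $M_4$ completely. It determines $M_2$ and $M_3$ up to additive constants, which are fixed by (4.4). The result is

$$
\begin{aligned}
M_1&=\frac1r\Big(\frac{F_aG_b}{y}-\frac{G_aF_b}{x}\Big),&\qquad M_2&=G_aG_b-\frac{F_aF_b}{xy},\\
M_3&=F_aF_b-\frac{G_aG_b}{xy},&\qquad M_4&=\frac1r\Big(\frac{G_aF_b}{y}-\frac{F_aG_b}{x}\Big).
\end{aligned} \tag{4.5}
$$

On the other hand, the definitions (4.3) give

$$
F'_zF_zM_1-F'_zG_zM_2-G'_zF_zM_3+G'_zG_zM_4=0,
$$

since the eight terms cancel in pairs. Inserting (4.5) and multiplying by $rxy/(F'_zF_zF_aF_b)$, we obtain

$$
xw_b-yw_a+rw_z(1-xy\,w_aw_b)+w_{abz}\big[r(w_aw_b-xy)+w_z(xw_a-yw_b)\big]=0. \tag{4.6}
$$

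We use this identity twice. First take $(a,b,z)=(\alpha,\beta,0)$. Then take $(a,b,z)=(\alpha^*,\beta^*,0^*)$ and apply $T_0T_\alpha T_\beta$. Each time $x=-p$ and $y=-q$, and comparison with (3.4) gives

$$
\mathcal E(w_0,w_\alpha,w_\beta,w_{0\alpha\beta})=0,\qquad
\mathcal E(w_{\alpha\beta},w_{0\beta},w_{0\alpha},w)=0. \tag{4.7}
$$

These are the equations (3.5) for $U=T_\alpha^nT_\beta^mw_0$ on even sites and $U=T_\alpha^nT_\beta^mw$ on odd sites. This proves (1.3) for generic $\lambda_i$.

We next remove the genericity and allow the $\lambda_i$ to coalesce. Write $s=\mathrm H/\Theta$ in terms of Jacobi's theta functions, which are entire and have no common zero. Define the plane-wave factor

$$
\rho(\lambda)=s(\lambda-\alpha)^n\,s(\lambda-\beta)^m\times
\begin{cases}\mathrm H(\lambda),& n+m\text{ even},\\ \Theta(\lambda),& n+m\text{ odd}.\end{cases} \tag{4.8}
$$

We call a functional $\mathcal Df=\sum_{i=1}^N\sum_{j=0}^{d_i}c_{ij}f^{(j)}(\lambda_i)$ *admissible* if

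$$
\lambda_i-\alpha,\ \lambda_i-\beta\notin\Omega,\qquad s(\lambda_i-\lambda_j)\ne\infty\qquad\text{for all }i,j. \tag{4.9}
$$

For such $\mathcal D$ put $\tau_0=1$ and

$$
\tau_\ell=\frac1{\ell!}\,\mathcal D_{z_1}\cdots\mathcal D_{z_\ell}\prod_{i<j}s(z_i-z_j)^2\prod_{i=1}^\ell\rho(z_i),\qquad
F_{\mathcal D}=\sum_{\ell\ \mathrm{even}}\tau_\ell,\qquad G_{\mathcal D}=\sum_{\ell\ \mathrm{odd}}\tau_\ell. \tag{4.10}
$$

These sums are finite. If $\ell_i$ of the variables are evaluated at $\lambda_i$, the product vanishes to order at least $\ell_i(\ell_i-1)$ in them, while at most $\ell_id_i$ derivatives act on them. So only terms with $\ell_i\le d_i+1$ survive. When all $d_i=0$ we recover (4.1) with $\rho_i=c_{i0}\rho(\lambda_i)$.

Substitute $(G_{\mathcal D}:F_{\mathcal D})$ into the homogeneous form of (3.5) on one quadrilateral. The part of degree $\ell$ in $\mathcal D$ is $\mathcal D_{z_1}\cdots\mathcal D_{z_\ell}\,\mathcal K_\ell$. Here $\mathcal K_\ell$ is a symmetric function of the $z_i$, independent of $\mathcal D$, and polynomial in the $s(z_i-z_j)^2$ and in the $\rho(z_i)$ at the four vertices.

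For $\mathcal Df=\sum_{i=1}^\ell c_if(z_i)$ with generic $z_i$, the coefficient of $c_1\cdots c_\ell$ is $\ell!\,\mathcal K_\ell$. It vanishes by (4.7). Hence $\mathcal K_\ell$ is identically zero, and we have our first result.

**Theorem 1.** *For every admissible $\mathcal D$, a solution of Adler's equation is given by*

$$
u=(U_{\mathcal D})^{\varepsilon},\qquad U_{\mathcal D}=G_{\mathcal D}/F_{\mathcal D},\qquad \varepsilon=(-1)^{\lfloor(n+m)/2\rfloor}. \tag{4.11}
$$

The homogeneous equation holds on every quadrilateral. At each site $F_{\mathcal D}$ is a polynomial in the $c_{ij}$ with constant term $1$. So $u$ is defined on all of $\mathbb Z^2$ for constants outside a countable union of hypersurfaces.

The solutions (1.3) form a Bäcklund chain. Add a third lattice variable $j$ with parameter $\lambda$, by multiplying $\rho_i$ by $s(\lambda_i-\lambda)^j$ and replacing $n+m$ by $n+m+j$. Then (4.7) applies to each pair of directions, so the layers $j=0$ and $j=1$ are related by (3.2). For $\lambda=\lambda_N$ the layer $j=1$ has $\rho_N=0$. It is an $(N-1)$-soliton solution, and $c_N$ is the integration constant of the BT.

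The sums (4.1) are also determinants. The determinant of $(s(\lambda_i-\lambda_j))_{i,j\in I}$ equals $\Delta_I$ for even $|I|$, see [17], and vanishes for odd $|I|$ by skew-symmetry. Expansion in principal minors gives, with $\zeta_i=s(\lambda_i-z)$ for any generic $z$,

$$
F=\det\big(\delta_{ij}+\rho_i\,s(\lambda_i-\lambda_j)\big),\qquad
G=\det\begin{pmatrix}\delta_{ij}+\rho_i\zeta_i^{-2}s(\lambda_i-\lambda_j)&\rho_i/\zeta_i\\ -\zeta_j&0\end{pmatrix}. \tag{4.12}
$$

Real regular solutions exist for every $N\geq1$. Take $0<k<1$ and $c_i>0$, with all of $\lambda_i$, $\lambda_i-\alpha$, $\lambda_i-\beta$ in $(0,2K)$. Then $F,G>0$, so $0<u<\infty$ on the whole lattice. A single soliton is the kink $(U-1)/(U+1)=\tanh(\frac12\log\rho_1)$. For two solitons $U$ passes from $\rho_1$ to $1/(s(\lambda_1-\lambda_2)^2\rho_1)$ as $\rho_2$ goes from $0$ to $\infty$, which exhibits the phase shift.

## 5. Completeness of the soliton solutions

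Let $U_0$ and $U_1$ be the expressions for $U$ on even and odd sites. Then (3.5) becomes

$$
\mathcal E(U_0,\widetilde U_1,\widehat U_1,\widehat{\widetilde U}_0)=0,\qquad
\mathcal E(\widehat{\widetilde U}_1,\widehat U_0,\widetilde U_0,U_1)=0. \tag{5.1}
$$

We treat in turn the linearisation of this system, its perturbation series, and its solutions in closed form.

### The linearised equation

Suppose that $(f_0,f_1)\,\mu^n\nu^m$ is a non-zero solution of the linear part of (5.1), with $f_0,f_1\in\mathbb C(n,m)$. Writing $S_n,S_m$ for the shifts, we have

$$
\mathbf L(\mu S_n,\nu S_m)\begin{pmatrix}f_0\\f_1\end{pmatrix}=0,\qquad
\mathbf L(x,y)=\begin{pmatrix}r(pq\,xy-1)&py-qx\\ px-qy&r(pq-xy)\end{pmatrix}. \tag{5.2}
$$

Using $h(q,p)=0$ one finds $\det\mathbf L=pq\,h(x,y)$. So $\mathcal C$ is the dispersion curve, and both components satisfy

$$
h(\mu S_n,\nu S_m)f=0. \tag{5.3}
$$

We first show that a rational solution $f$ of (5.3) is a polynomial. Suppose that $f$ has a pole along an irreducible curve $Z$. As is usual for denominator bounds, cf. [18], there are two cases.

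Assume that no non-zero integer translation preserves $Z$. Let $\mathbf j\in\mathbb Z^2$ be lexicographically greatest such that $f$ has a pole along $Z+\mathbf j$, and let $\mathbf d$ be the least exponent occurring in $h$. Then exactly one term of (5.3) has a pole along $Z+\mathbf j-\mathbf d$, which is impossible.

Otherwise $Z$ is a line of rational direction. After a unimodular change of lattice coordinates it is $y=y_0$, and the operator in (5.3) is a Laurent polynomial $g=\sum g_{ab}S_x^aS_y^b$. Let $e$ be the highest pole order of $f$ on the lines $y=y_0+j$, $j\in\mathbb Z$. Let $\phi_j(x)$ be the coefficient of $(y-y_0-j)^{-e}$ in $f$. Then

$$
\sum_{a,b}g_{ab}\,\phi_{j+b}(x+a)=0\qquad\text{for all }j .
$$

Expand the $\phi_j$ at $x=\infty$, and let $\eta_j$ be the coefficient of the highest power of $x$ occurring in any of them. The sequence $\eta_j$ is non-zero and finitely supported, and $\sum_{a,b}g_{ab}\eta_{j+b}=0$ for all $j$. This forces $g(1,S_y)=0$. But then $\mathcal C$ contains a translate of a one-dimensional subtorus of $(\mathbb C^*)^2$, which is impossible for an irreducible curve of genus one.

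So $f_0$ and $f_1$ are polynomials. Let $d$ be the larger of their degrees. By (5.2), their parts of degree $d$ form a vector in the kernel of $\mathbf L(\mu,\nu)$. Hence $h(\mu,\nu)=0$, and

$$
(\mu,\nu)=\big(s(\lambda-\alpha),s(\lambda-\beta)\big) \tag{5.4}
$$

for some $\lambda$. Since $\mathcal C$ is smooth, $\mathbf L(\mu,\nu)\ne0$, so its kernel is one-dimensional. By (5.3), the parts of degree $d$ are also annihilated by the non-zero vector field $\mu h_x(\mu,\nu)\partial_n+\nu h_y(\mu,\nu)\partial_m$. They are therefore determined up to one common constant.

Now $\partial_\lambda^d\rho(\lambda)$ solves the linear system, by the part of Theorem 1 that is linear in $\mathcal D$. Its polynomial factor has degree exactly $d$, because the parametrisation (5.4) has no critical point and $\mathrm H,\Theta$ have no common zero. Subtracting a multiple of it lowers the degree. By induction, *every solution $(f_0,f_1)\mu^n\nu^m$ of the linear system equals $\mathcal D\rho$, for a functional $\mathcal D$ supported at the point $\lambda$ of (5.4).*

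### Perturbations of the seed

Let $\mathcal X$ be a finitely generated multiplicative group of plane waves $\chi=\mu^n\nu^m$. Let $\omega:\mathcal X\to\mathbb R$ be a homomorphism, called the weight; the rate of decay in a fixed direction is an example. A *small series* is a formal sum $\sum f_\chi\,\chi$ over waves of positive weight, with $f_\chi\in\mathbb C(n,m)$, which has finitely many terms below any given weight.

We need a theorem of Lang [19]: *an irreducible curve in $(\mathbb C^*)^2$ which contains infinitely many points of a finitely generated subgroup is a translate of a subtorus.* Since $\mathcal C$ has genus one, only finitely many waves in $\mathcal X$ lie on it.

Let $\chi_1,\dots,\chi_N$ be those of positive weight, and let $\lambda_1,\dots,\lambda_N$ be corresponding points in (5.4). These points satisfy (4.9). The first condition holds because the multipliers are finite and non-zero. If $s(\lambda_i-\lambda_j)=\infty$, then $(\chi_i\chi_j)^2=1$ by (2.1), which contradicts the positivity of the weights. So for every $\mathcal D$ supported at these points, $U_{\mathcal D}$ expands into a pair of small series solving (5.1).

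Let $U=(U_0,U_1)$ be any pair of small series solving (5.1), and suppose that $U\neq U_{\mathcal D}$. Let $\omega_*$ be the least weight occurring in $U-U_{\mathcal D}$. When we subtract the equations for $U$ and $U_{\mathcal D}$, the cubic terms of $\mathcal E$ contribute only weights greater than $\omega_*$. Each term of weight $\omega_*$ in $U-U_{\mathcal D}$ therefore solves the linear system. It follows that $\omega_*$ is one of the numbers $\omega(\chi_i)$. It also follows that these terms add up to $\mathcal D'\rho$, with $\mathcal D'$ supported at the $\lambda_i$ of that weight.

By (4.10), the difference $U_{\mathcal D+\mathcal D'}-U_{\mathcal D}-\mathcal D'\rho$ contains only weights greater than $\omega_*$. Replacing $\mathcal D$ by $\mathcal D+\mathcal D'$ thus increases $\omega_*$. Starting from $\mathcal D=0$, the process ends after at most $N$ steps, and we have proved the following.

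**Theorem 2.** *Every pair of small series solving (5.1) is the expansion of $U_{\mathcal D}$ for some admissible $\mathcal D$.*

In particular, every such formal series sums to a rational function of $n$, $m$ and finitely many plane waves.

### Solutions in closed form

We now drop the assumption that the solution is close to the seed. Let $\mathcal X$ be generated by finitely many multiplicatively independent plane waves, possibly none. Let $\mathbb K$ be the field of rational functions of $n$, $m$ and these waves. The functions $n^am^b\chi$, $\chi\in\mathcal X$, are linearly independent on the even sites, and also on the odd sites. So an equation between elements of $\mathbb K$ that holds on either sublattice is an identity in $\mathbb K$.

Choose the weight $\omega$ to be injective, and expand elements of $\mathbb K$ in order of increasing weight. If the first term of an element is $f\chi$, give it the valuation $(\omega(\chi),-\deg f)$, ordered lexicographically. Its *leading term* is $f^{\rm top}\chi$, where $f^{\rm top}$ is the ratio of the top-degree parts of the numerator and denominator of $f$. The two shifts multiply the leading term by the multipliers $\mu$ and $\nu$ of $\chi$.

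Define the *limit* of the element to be $0$, $f^{\rm top}$ or $\infty$, according as its valuation is positive, zero or negative. The limit lies in $\mathbb C(n/m)\cup\{\infty\}$, and it is the same for an element and for its shifts. Multi-affine equations pass to the limit, as one sees by writing each argument $x$ as $(x:1)$ or $(1:1/x)$ with entries of non-negative valuation.

Suppose that $U_0,U_1\in\mathbb K\cup\{\infty\}$ solve (5.1). Their limits $x,y$ satisfy

$$
\begin{aligned}
(p-q)\,y(1+x^2)+r(pq-1)\,x(1+y^2)&=0,\\
(p-q)\,x(1+y^2)+r(pq-1)\,y(1+x^2)&=0.
\end{aligned} \tag{5.5}
$$

By (2.5), $(p-q)^2\ne r^2(pq-1)^2$. Hence $y(1+x^2)$ and $x(1+y^2)$ both vanish, as forms of bidegree $(2,2)$. So either $x,y\in\{0,\infty\}$ or $x,y\in\{i,-i\}$.

The substitution $\psi$ commutes with (3.3) and reduces the second case to the first. A unit translation of $u$ replaces $(x,y)$ by $(y,1/x)$, so we may then arrange that $x=y=0$.

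Both $U_0$ and $U_1$ now have positive valuation. If the smaller valuation had weight zero, the terms of that valuation would give a non-zero solution of the linear part of (5.5). This is excluded by the same inequality. Therefore $U_0$ and $U_1$ are small series, and Theorem 2 applies. Since $\mathcal O$ permutes the involutions (2.7) transitively, we arrive at the classification.

**Theorem 3.** *Let $\sigma$ be one of the involutions (2.7). Let $u$ be a solution of (1.1) such that $\sigma^{\lfloor(n+m)/2\rfloor}(u)$ is given by an element of $\mathbb K\cup\{\infty\}$ on the even sites, and by another on the odd sites. Then, after a substitution from $\mathcal O$ and a translation of the lattice, $u$ is one of the solutions (4.11).*

The same valuation shows that some alternation in the lattice is unavoidable. Let $u\in\mathbb K$ itself be a non-constant solution of (1.1). Its limit $c$ satisfies

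$$
\mathcal Q_{\alpha,\beta}(c,c,c,c)=pqr(1+c^4)+2(p-q-r)c^2=0 .
$$

By (2.5) this quartic has four simple finite roots, so $c$ is a constant. The four first partial derivatives of $\mathcal Q_{\alpha,\beta}$ at $(c,c,c,c)$ are equal by symmetry. They are non-zero, because their sum is the derivative of the quartic. If $f^{\rm top}\mu^n\nu^m$ is the leading term of $u-c$, the terms of least valuation in (1.1) then give $(1+\mu)(1+\nu)=0$.

**Theorem 4.** *Equation (1.1) has no non-constant solution in $\mathbb K$ unless $\mathcal X$ contains a wave with $\mu=-1$ or $\nu=-1$. In particular, every solution which is a rational function of $n$ and $m$ is constant.*

The last statement can fail if periodic coefficients are allowed. If $\mathcal D$ is supported at points where $\mu$ and $\nu$ are roots of unity, then $F_{\mathcal D}$ and $G_{\mathcal D}$ are polynomials in $n,m$ with periodic coefficients. For example, $\beta=\alpha+K$ and $\lambda=\beta+iK'/2$ give $(\mu,\nu)=(1,i)$. The choice $\mathcal Df=cf'(\lambda)$ then yields

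$$
U=\frac{c\,\rho'(\lambda)}{1-kc^2\rho(\lambda)^2},
$$

which is linear in $n$ and $m$ on each residue class modulo $4$.

## 6. Compatible continuous system

The limit from (1.1) to the KN equation requires $u$ to vary slowly, so it does not apply to the seed (3.1). The limit $\beta\to\alpha$ at fixed $j=n+m$ does preserve the seed. It leads, as in [6], to the differential-difference KN equation

$$
p(u_{j+1}-u_{j-1})\,\partial_tu_j=Pu_j(u_{j+1}+u_{j-1})-u_{j+1}u_{j-1}-u_j^2+p^2(1+u_{j+1}u_j^2u_{j-1}), \tag{6.1}
$$

where $P=\mathrm{sn}'(\alpha;k)$. Define $u_j(t)$ by (4.10) and (4.11), with $\varepsilon=(-1)^{\lfloor j/2\rfloor}$ and the plane-wave factor

$$
\rho(\lambda)=s(\lambda-\alpha)^j\exp\Big(-t\,\frac{\mathrm{sn}'(\lambda-\alpha;k)}{s(\lambda-\alpha)}\Big)\times
\begin{cases}\mathrm H(\lambda),& j\text{ even},\\ \Theta(\lambda),& j\text{ odd}.\end{cases} \tag{6.2}
$$

For fixed $t$ the exponential can be absorbed into $\mathcal D$. Theorem 1 with $\beta=\alpha+\delta/\sqrt k$ then gives a lattice solution with

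$$
u(n,0)=u_n(t),\qquad u(n,1)=u_{n+1}(t)+\delta\,\partial_tu_{n+1}(t)+O(\delta^2).
$$

Its parameters are $q=p+\delta P+O(\delta^2)$ and $r=-\delta+O(\delta^3)$. The coefficient of $\delta$ in (1.1) at $(n,m)=(j-1,0)$ is exactly (6.1). Thus (6.2) provides the $N$-soliton solutions of (6.1) on the same seed, together with their confluent forms.

## 7. Concluding remarks

We have shown that Adler's equation has a germinating seed which does not depend on the parameters. Its solitons involve elliptic functions only through constants, namely the multipliers $s(\lambda_i-\alpha)$ and $s(\lambda_i-\beta)$, the factors $s(\lambda_i)$ and the phase shifts $s(\lambda_i-\lambda_j)^2$. All of these belong to the original curve. In exchange the seed has period four, and Theorem 4 shows that solutions of this kind cannot be free of alternation.

The completeness proof rests on the dispersion curve having genus one, which allows only finitely many resonances among the products of finitely many waves. Theorem 3 classifies the solutions that have the same alternation pattern as the seed. It does not cover elementary solutions with other periodic patterns, and their classification remains open.

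## References

[1] V. E. Adler, Bäcklund transformation for the Krichever–Novikov equation, *Int. Math. Res. Not.* (1998) no. 1, 1–4.

[2] V. E. Adler, A. I. Bobenko and Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, *Commun. Math. Phys.* **233** (2003) 513–543.

[3] I. M. Krichever and S. P. Novikov, Holomorphic bundles over algebraic curves and nonlinear equations, *Russ. Math. Surv.* **35** (1980) 53.

[4] J. Hietarinta, Searching for CAC-maps, *J. Nonlinear Math. Phys.* **12** Suppl. 2 (2005) 223–230.

[5] V. E. Adler and Yu. B. Suris, Q4, arXiv:nlin/0309030.

[6] J. Atkinson, J. Hietarinta and F. Nijhoff, Seed and soliton solutions for Adler's lattice equation, *J. Phys. A* **40** (2007) F1; arXiv:nlin/0609044.

[7] J. Atkinson and F. Nijhoff, A constructive approach to the soliton solutions of integrable quadrilateral lattice equations, *Commun. Math. Phys.* **299** (2010) 283–304.

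[8] J. Atkinson and N. Joshi, Singular-boundary reductions of type-Q ABS equations, arXiv:1108.4502.

[9] J. Atkinson, The tau function for ABS equations, arXiv:2410.21148.

[10] F. Nijhoff, Y.-Y. Sun and D.-J. Zhang, Elliptic seed and soliton solutions of the discrete and continuous elliptic KdV systems, arXiv:2612.12792.

[11] F. Nijhoff, J. Atkinson and J. Hietarinta, Soliton solutions for ABS lattice equations: I. Cauchy matrix approach, *J. Phys. A* **42** (2009) 404005.

[12] D. Zhang and D.-J. Zhang, Rational solutions to the ABS list: transformation approach, arXiv:1702.01266.

[13] S.-L. Zhao and D.-J. Zhang, Rational solutions to the ABS list: degenerating approach, arXiv:1703.05669.

[14] M. M. Bogdan and A. S. Kovalev, Exact multisoliton solution of one-dimensional Landau–Lifshitz equations for an anisotropic ferromagnet, *JETP Lett.* **31** (1980) 424.

[15] E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Landau–Lifshitz equation: solitons, quasi-periodic solutions and infinite-dimensional Lie algebras, *J. Phys. A* **16** (1983) 221.

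[16] E. Date, M. Jimbo and T. Miwa, Method for generating discrete soliton equations I–V, *J. Phys. Soc. Japan* **51** (1982) and **52** (1983).

[17] N. Iorgov and O. Lisovyy, Ising correlations and elliptic determinants, arXiv:1012.2856, section 5.1.

[18] M. Kauers and C. Schneider, Partial denominator bounds for partial linear difference equations, *Proc. ISSAC 2010*, 211–218.

[19] S. Lang, Integral points on curves, *Publ. Math. IHÉS* **6** (1960) 27–43. For subvarieties of any dimension see M. Laurent, Équations diophantiennes exponentielles, *Invent. Math.* **78** (1984) 299–327.
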